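\documentclass[oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{op}}


\begin{document}

\title{Conjugate points on Lie groups by comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Brigant, Lichtenfelz and Preston that every geodesic of a left-invariant metric on a compact semisimple Lie group has a conjugate point, including their upper and lower bounds on the first conjugate time. Multiplying a geodesic by a loop changes its energy by an amount that lies between the corresponding amounts for two bi-invariant metrics. Both bounds follow at once, with no computation of curvature or of an index form, and no test fields. The same inequality controls cut times, the injectivity radius, and all later conjugate times.
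\end{abstract}

\maketitle

\textbf{MSC2020:} 53C22, 53C30, 58E10
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geodesic minimizes energy among nearby curves up to its first conjugate point, and no further. On a Lie group with a bi-invariant metric this point is easy to find, because the geodesics are one-parameter subgroups. The metrics that describe rigid bodies and ideal fluids~\cite{Arnold} are invariant on one side only. Their geodesics are rarely explicit, and their curvature often takes both signs.

Le Brigant, Lichtenfelz and Preston~\cite{LLP} showed that on a compact semisimple group such geodesics nevertheless always have conjugate points, and they estimated the first conjugate time from both sides. Their proof \cite[Lemma~3.1 and Corollary~3.5]{LLP} has three stages. First, a computation with the connection and the curvature tensor expresses the index form through the adjoint action and the conserved momentum (see~\cite{Preston} for an earlier formula of this type for fluids). Next, the Lie algebra is split into invariant planes, and a trigonometric test field in one plane gives the upper bound. Finally, the lower bound is obtained by decomposing an arbitrary field along these planes and comparing each piece with the index form of the round $SO(3)$. Recently Fang~\cite[Proposition~3.1]{Fang}, working with a particular metric on the projective unitary group, reproved the upper bound. That proof shortens the first stage to a second-order Taylor expansion of the energy, and then also uses a trigonometric test field.

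In this paper we replace all three stages by a single inequality between energies. Two ideas are taken from~\cite{LLP}: using conservation of momentum, and bounding the metric by multiples of a bi-invariant one. Computing directly with the energy is as in~\cite{Fang}. The new step is to compare geodesics of \emph{different metrics} with the \emph{same momentum}. They do not have the same endpoints, but they can all be varied by multiplying by the same loop, and the resulting changes of energy are ordered exactly, without any expansion.

\subsection{Main result}

Let $\kappa$ be a bi-invariant Riemannian metric on a Lie group $G$. A left- or right-invariant metric is given on the Lie algebra $\g$ by $\langle\cdot,\cdot\rangle=\kappa(\cdot,\Lambda\,\cdot)$, where the \emph{inertia operator} $\Lambda$ is $\kappa$-symmetric and positive-definite. Its least and greatest eigenvalues are denoted by $\lambda_m$ and $\lambda_M$, and operator norms always refer to $\kappa$.

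\begin{maintheorem*}[Le Brigant--Lichtenfelz--Preston]
Let $G$ be a compact semisimple Lie group with a left- or right-invariant metric. Then every nonconstant geodesic has a conjugate point. If $u_0\in\g$ is its initial velocity, translated to the identity, then its first conjugate time $\tau$ satisfies
\begin{equation}\label{bounds}
\frac{2\pi\lambda_m}{\opnorm{\ad_{\Lambda u_0}}}\le\tau\le\frac{2\pi\lambda_M}{\opnorm{\ad_{\Lambda u_0}}}.
\end{equation}
\end{maintheorem*}

The proof quotes two textbook results: Jacobi's criterion, and the formula for the differential of the group exponential.

\subsection{Other results}

The inequality behind the proof has further consequences, none of which is needed for the main theorem.
\begin{itemize}
\item It holds for all loops, not only small ones, so it bounds the cut time from both sides. This gives an estimate of the injectivity radius (Corollary~\ref{cut}), as asked for in \cite[Sections~3.2 and~5]{LLP}.
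\item It bounds the $k$th conjugate time for every $k$ (Corollary~\ref{higher}).
\item Its upper half holds on homogeneous spaces, which recovers the existence result of~\cite{LLP} for these spaces without Riemannian submersions (Corollary~\ref{homogeneous}).
\end{itemize}

\subsection{Outline of the paper}

Section~\ref{sec:background} collects the classical facts we use. The main theorem is proved in Section~\ref{sec:main}, and the other results in Section~\ref{sec:other}.

\section{Background}\label{sec:background}

\subsection{Jacobi's criterion}

The energy of a curve $\gamma\colon[0,T]\to M$ in a complete Riemannian manifold is $E(\gamma)=\frac12\int_0^T\langle\gamma',\gamma'\rangle\,dt$. We call a geodesic $\gamma$ \emph{locally minimizing} on $[0,T]$ if, for each smooth variation $\gamma_s$ of $\gamma|_{[0,T]}$ with fixed endpoints, $E(\gamma_s)\ge E(\gamma)$ for all sufficiently small $|s|$. Let $\tau$ be the first conjugate time of $\gamma$, with $\tau=\infty$ if there is none. Jacobi's criterion says that $\gamma$ is locally minimizing on $[0,T]$ when $T<\tau$, and is not when $T>\tau$ (see \cite[Chapter~11]{doCarmo}). Thus
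\begin{equation}\label{jacobi}
\tau=\sup\{T>0:\gamma\text{ is locally minimizing on }[0,T]\}.
\end{equation}

\subsection{Left-invariant and bi-invariant metrics}

We write translations of tangent vectors as products, as in a matrix group. Let $\gamma$ be a geodesic of a left-invariant metric with $\gamma(0)=\Id$, and put $u=\gamma^{-1}\gamma'$ and $u_0=u(0)$. For $w\in\g$, the vector field $x\mapsto wx$ generates left translations, so it is a Killing field and its inner product with $\gamma'$ is constant. This is the law of conservation of momentum:
\begin{equation}\label{momentum}
\big\langle u(t),\Ad_{\gamma(t)^{-1}}w\big\rangle=\langle u_0,w\rangle\qquad\text{for all }t\in\mathbb{R},\ w\in\g.
\end{equation}

The bi-invariant case is classical \cite[\S21]{Milnor}, and we include its proof. Here and below, $1/0=\infty$.

\begin{lemma}\label{biinvariant}
For any $\lambda>0$, the geodesic of the metric $\lambda\kappa$ with initial velocity $u_0\in\g$ is $\exp(tu_0)$, and its first conjugate time is $2\pi/\opnorm{\ad_{u_0}}$.
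\end{lemma}

\begin{proof}
Since $\Ad$ is orthogonal, \eqref{momentum} says that $\gamma'\gamma^{-1}=u_0$. So the Riemannian exponential at $\Id$ is the group exponential. Up to a left translation, its differential at $tu_0$ is $\int_0^1e^{-st\,\ad_{u_0}}\,ds$ \cite[Chapter~II, Theorem~1.7]{Helgason}. The skew-symmetric operator $\ad_{u_0}$ has imaginary eigenvalues $i\alpha$, with $\max|\alpha|=\opnorm{\ad_{u_0}}$, and $\int_0^1e^{-ist\alpha}\,ds$ vanishes exactly when $t\alpha\in2\pi\mathbb{Z}\setminus\{0\}$.
\end{proof}

\section{Comparison with bi-invariant metrics}\label{sec:main}

We first compute the energy of the pointwise product of an arbitrary curve and a geodesic. In mechanics this is the familiar expansion of kinetic energy in a rotating frame.

\begin{lemma}\label{energy}
Let $\gamma$ be a geodesic of a left-invariant metric with $\gamma(0)=\Id$ and $\gamma'(0)=u_0$. For any piecewise smooth curve $g\colon[0,T]\to G$, with $\xi=g^{-1}g'$, we have
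\begin{equation}\label{identity}
E(g\gamma)-E(\gamma)=\int_0^T\Big(\langle u_0,\xi\rangle+\tfrac12\big\langle\Ad_{\gamma^{-1}}\xi,\Ad_{\gamma^{-1}}\xi\big\rangle\Big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule, $(g\gamma)^{-1}(g\gamma)'=u+\Ad_{\gamma^{-1}}\xi$. Expand the squared norm, and apply \eqref{momentum} with $w=\xi(t)$ to the cross term.
\end{proof}

We prove the main theorem in the more general form of \cite[Corollary~3.5]{LLP}.

\begin{theorem}\label{general}
Let $G$ be any Lie group with a bi-invariant metric $\kappa$, and let $\gamma$ be the geodesic of the left-invariant metric $\kappa(\cdot,\Lambda\,\cdot)$ with $\gamma(0)=\Id$ and $\gamma'(0)=u_0$. Then \eqref{bounds} holds. In particular, $\gamma$ has a conjugate point exactly when $\ad_{\Lambda u_0}\neq0$.
\end{theorem}

\begin{proof}
Fix the momentum $\mu=\Lambda u_0$. For any inertia operator $A$, let $E_A$ be the energy of the left-invariant metric $\kappa(\cdot,A\,\cdot)$, let $\gamma_A$ be its geodesic from $\Id$ with initial velocity $A^{-1}\mu$, and let $\tau_A$ be the first conjugate time of $\gamma_A$. Thus $\gamma_\Lambda=\gamma$. For a loop $g\colon[0,T]\to G$ based at $\Id$, Lemma~\ref{energy} gives
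$$F_A(g):=E_A(g\gamma_A)-E_A(\gamma_A)=\int_0^T\Big(\kappa(\mu,\xi)+\tfrac12\kappa\big(\Ad_{\gamma_A^{-1}}\xi,\,A\,\Ad_{\gamma_A^{-1}}\xi\big)\Big)\,dt.$$
The first term does not depend on $A$. Since $\Ad$ preserves $\kappa$, the second term equals $\frac{\lambda}{2}\kappa(\xi,\xi)$ when $A=\lambda I$, and lies between $\frac{\lambda_m}{2}\kappa(\xi,\xi)$ and $\frac{\lambda_M}{2}\kappa(\xi,\xi)$ when $A=\Lambda$. Hence
\begin{equation}\label{comparison}
F_{\lambda_mI}\le F_\Lambda\le F_{\lambda_MI}.
\end{equation}

The variations of $\gamma_A|_{[0,T]}$ with fixed endpoints are precisely the products $g_s\gamma_A$, where $g_s$ is a smooth family of loops based at $\Id$ with $g_0\equiv\Id$. So $\gamma_A$ is locally minimizing on $[0,T]$ if and only if every such family has $F_A(g_s)\ge0$ for small $|s|$. This property passes from a smaller functional to a larger one, and so \eqref{jacobi} and \eqref{comparison} give
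$$\tau_{\lambda_mI}\le\tau_\Lambda\le\tau_{\lambda_MI}.$$
By Lemma~\ref{biinvariant} with initial velocity $\mu/\lambda$, we have $\tau_{\lambda I}=2\pi\lambda/\opnorm{\ad_\mu}$. This proves \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of the main theorem]
After a translation, the geodesic starts at $\Id$. A semisimple Lie algebra has trivial center, so $u_0\ne0$ implies $\ad_{\Lambda u_0}\ne0$, and Theorem~\ref{general} settles the left-invariant case. The map $x\mapsto x^{-1}$ is an isometry from the right-invariant metric to the left-invariant one with the same $\Lambda$. It replaces $u_0$ by $-u_0$, which leaves \eqref{bounds} unchanged.
\end{proof}

\begin{remark}
If $g=\exp(sv)$ with $v(0)=v(T)=0$, then $\xi=sv'-\frac{s^2}{2}[v,v']+O(s^3)$, and the second derivative of \eqref{identity} at $s=0$ is the index form of \cite[Lemma~3.1]{LLP}. Up to exchanging left and right, this is Fang's derivation~\cite{Fang}. The proof above does not need it, because the term $\int_0^T\kappa(\mu,\xi)\,dt$ is common to the three metrics and never has to be analyzed.
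\end{remark}

\section{Other consequences of the comparison}\label{sec:other}

\subsection{Cut times and the injectivity radius}

We keep the notation of Theorem~\ref{general} and its proof, and take $G$ to be connected. The \emph{cut time} of a geodesic is the supremum of those $T$ for which it minimizes length on $[0,T]$. The injectivity radius is the infimum of the cut times of unit-speed geodesics.

\begin{corollary}\label{cut}
Let $c$ be the cut time of $\gamma$, and let $c_\kappa(\mu)$ be the cut time of $\exp(t\mu)$ in the metric $\kappa$, where $\mu=\Lambda u_0$. Then
$$\lambda_m\,c_\kappa(\mu)\le c\le\lambda_M\,c_\kappa(\mu).$$
Consequently $\inj(G,\langle\cdot,\cdot\rangle)\ge\lambda_m\lambda_M^{-1/2}\,\inj(G,\kappa)$.
\end{corollary}

\begin{proof}
A geodesic minimizes length on $[0,T]$ if and only if it minimizes energy there. Every curve on $[0,T]$ with the same endpoints as $\gamma_A$ is $g\gamma_A$ for a based loop $g$. So the cut time of $\gamma_A$ is the supremum of those $T$ for which $F_A\ge0$ on all based loops. The cut time of $\gamma_{\lambda I}(t)=\exp(t\mu/\lambda)$ is $\lambda\,c_\kappa(\mu)$, and the first claim follows from \eqref{comparison}. If $\gamma$ has unit speed, then $\kappa(\mu,\mu)=\kappa(u_0,\Lambda^2u_0)\le\lambda_M$, so that $c_\kappa(\mu)\ge\lambda_M^{-1/2}\,\inj(G,\kappa)$.
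\end{proof}

\begin{example}[Rigid bodies]
Let $G=SO(N)$ and $\kappa(v,w)=\frac12\mathrm{Tr}(vw^\top)$. If $\kappa(w,w)\le\pi^2$, the eigenvalues of the matrix $w$ lie in $i[-\pi,\pi]$. Any other skew-symmetric logarithm of $\exp w$ has the same eigenvalues modulo $2\pi i$, so its norm is at least that of $w$. Hence $\inj(G,\kappa)\ge\pi$, and every left-invariant metric on $SO(N)$ has injectivity radius at least $\pi\lambda_m\lambda_M^{-1/2}$.
\end{example}

\subsection{Later conjugate times}

Suppose that $\ad_\mu\ne0$. List the numbers $2\pi j/|\alpha|$ as $t_1\le t_2\le\cdots$, where $j$ runs over the positive integers and $i\alpha$ over the nonzero eigenvalues of $\ad_\mu$, with multiplicity. By the proof of Lemma~\ref{biinvariant}, the conjugate times of $\gamma_{\lambda I}$, counted with multiplicity, are the numbers $\lambda t_k$.

\begin{corollary}\label{higher}
The conjugate times $\tau_1\le\tau_2\le\cdots$ of $\gamma$, counted with multiplicity, satisfy $\lambda_mt_k\le\tau_k\le\lambda_Mt_k$ for every $k$.
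\end{corollary}

\begin{proof}
The three functionals in \eqref{comparison} vanish at the constant loop and are critical there, so their Hessians at that loop satisfy the same inequalities. By the Morse index theorem \cite[\S15]{Milnor}, the index of the Hessian of $F_A$ is the number of conjugate times of $\gamma_A$ in $(0,T)$, counted with multiplicity. Decreasing a quadratic form cannot decrease its index. Thus for every $T$, the inequality $\lambda_Mt_k<T$ implies $\tau_k<T$, and $\tau_k<T$ implies $\lambda_mt_k<T$.
\end{proof}

\subsection{Homogeneous spaces}

The following result is deduced in~\cite{LLP} from O'Neill's theorem on submersions. It also follows from the computation in Lemma~\ref{energy}.

\begin{corollary}\label{homogeneous}
If a compact semisimple Lie group $G$ acts transitively by isometries on a Riemannian manifold $M$, then every nonconstant geodesic $\gamma$ of $M$ has a conjugate point.
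\end{corollary}

\begin{proof}
Let $w^*$ be the Killing field on $M$ generated by $w\in\g$. By compactness there is a $\lambda>0$ such that $\langle w^*,w^*\rangle\le\lambda\kappa(w,w)$ everywhere, for all $w$. The formula $\kappa(\mu,w)=\langle\gamma',w^*\rangle$ defines a constant vector $\mu\in\g$, which is nonzero by transitivity. For a based loop $g$, the velocity of the curve $g\cdot\gamma$ is the image of $\gamma'+\xi^*$ under the isometry $g$. Therefore
$$E(g\cdot\gamma)-E(\gamma)=\int_0^T\Big(\kappa(\mu,\xi)+\tfrac12\langle\xi^*,\xi^*\rangle\Big)\,dt\le F_{\lambda I}(g).$$
So if $\gamma$ is locally minimizing on $[0,T]$, then so is $\gamma_{\lambda I}$. By \eqref{jacobi}, the first conjugate time of $\gamma$ is at most $2\pi\lambda/\opnorm{\ad_\mu}<\infty$.
\end{proof}

\section{Conclusion \& Outlook}

The two sides of \eqref{bounds} are themselves first conjugate times: they belong to the geodesics of $\lambda_m\kappa$ and $\lambda_M\kappa$ that carry the given momentum. The main theorem and its analogues for cut times and later conjugate times all come from the one inequality \eqref{comparison}.

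Lemma~\ref{energy} holds on every Lie group, and the bi-invariant metric served only to control its quadratic term and to supply explicit models. It would be interesting to find comparison models for geodesics along which the adjoint action is unbounded.

\begin{thebibliography}{9}

\bibitem{Arnold}
V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{doCarmo}
M.~P. do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{Fang}
H.~Fang, \emph{Sharp typical distance and exponential small-ball bounds in one-step-cliff Nielsen geometry}, arXiv:2609.09642 (2026).

\bibitem{Helgason}
S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem{LLP}
A.~Le Brigant, L.~Lichtenfelz and S.~C. Preston, \emph{Conjugate points on Lie groups with left-invariant metrics}, arXiv:2408.03854.

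\bibitem{Milnor}
J.~Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{Preston}
S.~C. Preston, \emph{On the volumorphism group, the first conjugate point is always the hardest}, Comm. Math. Phys. \textbf{267} (2006), 493--513.

\end{thebibliography}

\end{document}
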